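\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hur}{\operatorname{Hur}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Liftable Braids and Fundamental Groups of Hurwitz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find generators for the group of braids that lift to an arbitrary branched cover of the disk, provided that each type of branch point occurs more than an explicit number of times. Modulo the liftable half twists, this group is abelian, and a homological invariant identifies it with a group that depends only on the monodromy group and the types of branch points. As a consequence, the smooth projective models of these Hurwitz spaces have finite abelian fundamental group. We also determine when the liftable powers of half twists generate all liftable braids. They are known to do so for simple covers, and we show that in general they do not.
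\end{abstract}
\maketitle

\section{Introduction}

In 1985, Birman and Wajnryb \cite{BW} found generators for the group of braids that lift to a simple threefold branched cover of the disk. Mulazzani and Piergallini \cite{MP} later proved that for a simple cover of any degree, this group is generated by the powers of half twists that it contains. The group of liftable braids is also the fundamental group of a component of a Hurwitz space, and the powers of half twists are the loops around the loci where two branch points collide. For covers that are not simple, one would like to know whether these braids still generate, and if not, what is missing. In this paper, we answer both questions for every monodromy group, as long as there are enough branch points of each type.

Let $G$ be a non-trivial finite group, generated by a union $c$ of non-trivial conjugacy classes $c_1,\dots,c_k$. Let $N$ be the least common multiple of the orders of the elements of $c$. A \emph{word} is a tuple $w\in c^n$, and $n_j(w)$ is the number of its letters in $c_j$. The braid group $B_n$ acts on words on the left by
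$$
\sigma_i(\dots,a,b,\dots)=(\dots,aba^{-1},a,\dots),
$$
where $a,b$ are in positions $i,i+1$. We write $L_w$ for the stabilizer of $w$. If $w$ is the monodromy of a branched cover of the disk, Galois or not, then $L_w$ is its group of \emph{liftable braids}. A \emph{half twist} is a conjugate of $\sigma_1$. Let $T_w$ be the subgroup generated by the half twists that lie in $L_w$, and let $T_w^+$ be the subgroup generated by the powers of half twists that lie in $L_w$. Both are normal in $L_w$.

In Section~\ref{S:inv} we define an abelian group $\Pi(c)$, the second homology group of an explicit chain complex, and homomorphisms $\iota_w:L_w\ra\Pi(c)$. Our main result is that $\iota_w$ is the only obstruction to writing a liftable braid in terms of liftable half twists.

\begin{theorem}\label{T:main}
If the letters of $w$ generate $G$ and $n_j(w)\geq 15N|c_j|$ for all $j$, then $\iota_w$ induces an isomorphism
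$$
L_w/T_w\stackrel{\sim}{\longrightarrow}\Pi(c).
$$
\end{theorem}

Some hypothesis on the $n_j(w)$ is necessary. For example, if $G$ is abelian and the letters of $w$ are distinct, then $L_w$ is the pure braid group and $T_w$ is trivial. We do not describe $L_w$ below the bound in Theorem~\ref{T:main}, and we have not tried to optimize that bound.

For $a,b\in c$, let $\theta(a,b)\in\Pi(c)$ be the invariant of the smallest positive power of $\sigma_1\in B_2$ that fixes $(a,b)$. Let $\Theta(c)$ be the subgroup generated by all the $\theta(a,b)$.

\begin{theorem}\label{T:twists}
For $w$ as in Theorem~\ref{T:main}, we have $L_w/T_w^+\simeq\Pi(c)/\Theta(c)$. This group is finite, and every prime dividing its order divides $|G|$. It is non-trivial when $G=\F_p^2\rtimes\{\pm1\}$ for an odd prime $p$ and $c$ is the class of involutions.
\end{theorem}

Thus the theorem of Mulazzani and Piergallini extends to these covers up to a finite abelian quotient, and this quotient cannot be removed.

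Let $\Conf_n$ be the space of sets of $n$ distinct points of $\C$, viewed as the variety of monic square-free polynomials of degree $n$. Let $\Hur_w$ be its finite \'etale cover with fundamental group $L_w$. These are the components of the Hurwitz spaces of marked $G$-covers of the affine line. When the product of the letters of $w$ is $1$, they parametrize $G$-covers of the projective line, unramified at $\infty$, with a marked point over $\infty$.

\begin{theorem}\label{T:Hur}
For $w$ as in Theorem~\ref{T:main}, the fundamental group of any smooth projective variety birational to $\Hur_w$ is a quotient of $\Pi(c)/\Theta(c)$. In particular, it is finite and abelian. If all the $n_j(w)$ are sufficiently large in terms of $G$ and $c$, this quotient does not depend on $w$.
\end{theorem}

It follows that $\Hur_w$ has no dominant rational map to a smooth projective variety with infinite fundamental group.

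The proof of Theorem~\ref{T:main} has two parts. First, a long word contains some letter $b$ many times, and so a braid can bring a block $b^N$ to the end of the word. We show that modulo liftable half twists there is only one way to do this, apart from motions that keep the block together. This lets us remove strands from any liftable braid. Two liftable braids can then be put on disjoint sets of strands, so they commute modulo $T_w$. Second, we show that the homology defining $\Pi(c)$ can be computed in a bounded part of the chain complex, and on that part we write down an inverse to $\iota_w$.

\subsection{Previous work}
For simple covers, explicit generators of $L_w$ were found by Apostolakis \cite{Apo} in degree $4$ and by Wajnryb and Wi\'sniowska-Wajnryb \cite{WW} in every degree. See \cite{LV} for a recent account. These results hold for any number of branch points, but they require the letters of $w$ to be transpositions.

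For general $G$, the \emph{components} of Hurwitz spaces with many branch points are classified by the theorem of Conway and Parker \cite[Appendix]{FV}. In its general form, this classification is by the lifting invariant of Ellenberg, Venkatesh, and Westerland \cite{EVW,Wood}. Theorem~\ref{T:main} is an analog for the fundamental group. The device of moving a block $b^N$ around a word is due to Conway and Parker.

Landesman and Levy \cite{LL} proved that the homology of these spaces stabilizes, and computed the stable homology after inverting $|G|$. Ye \cite{Ye} deduced that the smooth projective models of certain of them have no holomorphic $1$-forms. These results concern only the abelianization of $L_w$, and do not show, for instance, that $T_w^+$ has finite index. We use \cite{LL} only for the claims about the order of $\Pi(c)/\Theta(c)$. The proof of Theorem~\ref{T:main} does not use homological stability.

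The invariant $\iota_w$ is not itself new. It is the quandle homotopy invariant of the closed braid, which comes from the work of Fenn, Rourke, and Sanderson \cite{FRS} and Nosaka \cite{Nos}. The link between the rack space of \cite{FRS} and the group completion of Hurwitz spaces is explained by Randal-Williams \cite{RW}. Our contribution is that this invariant is complete, modulo $T_w$, on a fixed number of strands.

\subsection{Outline of the paper}
In Section~\ref{S:basic}, we set up the operations on words and braids that we need. In Section~\ref{S:inv}, we define the invariant and show that $\Pi(c)$ can be computed locally. In Section~\ref{S:remove}, we show how to remove strands from a liftable braid, and in Section~\ref{S:main} we prove Theorem~\ref{T:main}. In Section~\ref{S:Hur}, we deduce Theorems~\ref{T:twists} and \ref{T:Hur}, except for the example, which is in Section~\ref{S:Ex}.

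\subsection{Notation}
We write $a^b=b^{-1}ab$ for $a,b\in c$. We write $vw$ for the concatenation of words, and for an integer $r$ we write $w^r$ for $r$ copies of $w$. In particular, $a^N$ denotes a word of length $N$. We write $\alpha\otimes\beta$ for two braids placed side by side. Braids are composed from right to left, and $w\sim w'$ means that $w$ and $w'$ are in the same braid orbit. A word is \emph{generating} if its letters generate $G$. We put $N_j=N|c_j|$, and we say $w$ has \emph{size at least $K$} if it is generating and $n_j(w)\geq KN_j$ for all $j$. Size is constant on braid orbits. Note that $N\geq2$.

\section{Definitions and basic background}\label{S:basic}

\subsection{Braids modulo liftable half twists}
Let $\cQ$ be the groupoid whose objects are words, and whose morphisms $w\ra w'$ are the cosets $\beta T_w$ with $\beta w=w'$. Composition is well-defined because $\beta T_w\beta^{-1}=T_{\beta w}$, and $\otimes$ is also well-defined on morphisms. The automorphism group of $w$ is
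$$
A_w:=L_w/T_w .
$$
Since $\sigma_1$ fixes $(a,b)$ exactly when $a=b$, \emph{a braid on consecutive strands that all carry the same letter is the identity in $\cQ$}.

\subsection{Moving blocks}
A \emph{permutation braid} is a positive braid in which any two strands cross at most once. It is determined by its permutation \cite[Chapter 6]{KT}. For a set $S$ of positions, let $e_S$ be the permutation braid that moves the strands in $S$ to the right end, preserving the order within $S$ and within its complement. It does not change the letters in $S$. If these all equal $b$, then the other letters are conjugated by powers of $b$. So if $b$ also occurs outside of $S$, then the letters outside of $S$ generate the same subgroup before and after applying $e_S$.

The permutation braid $\rho$ that interchanges two adjacent blocks of strands satisfies $\rho(\alpha\otimes\beta)=(\beta\otimes\alpha)\rho$. If the product of the letters of $y$ is $1$, then $\rho$ takes $yw$ to $wy$.

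Let $n=m+N$. The subgroup of $B_{m+1}$ whose permutations fix $m+1$ is $F_m\rtimes B_m$, where $F_m$ is free on the elements
$$
P_i=(\sigma_m\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_m\cdots\sigma_{i+1})^{-1}\qquad(1\leq i\leq m)
$$
(see \cite[Section 1.3]{KT}). Replacing the last strand by $N$ parallel strands maps this subgroup to $B_n$. We write $H$ for the image, and keep the same names for the images of elements. For $x=(a_1,\dots,a_m)$ and $b\in c$, since the $N$th power of $b$ is trivial, we have
\begin{equation}\label{E:push}
P_i(x\,b^N)=x\,(a_iba_i^{-1})^N .
\end{equation}
So $H$ permutes the words that end in $N$ equal letters. The same holds with $N$ replaced by any multiple of $N$. The braid relations give
\begin{equation}\label{E:rel}
P_{i+1}=\sigma_iP_i\sigma_i^{-1}\quad(i<m)\qquad\textrm{and}\qquad \sigma_lP_i=P_i\sigma_l\quad(i<l<m).
\end{equation}
Finally, suppose $m\geq N$, and let $\rho$ interchange the last two blocks of $N$ strands. Then $\rho^2\in H$, as it takes the last block once around the previous $N$ strands. Also, from the formula for $P_i$,
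\begin{equation}\label{E:swap}
P_i=\rho\,(P_i'\otimes1)\,\rho^{-1}\qquad(i\leq m-N),
\end{equation}
where $P_i'\in B_m$ is defined like $P_i$, with $m$ strands in all instead of $n$.

\subsection{The group $U$}
Let $z$ be the concatenation of the words $a^N$ for all $a\in c$, in some fixed order. It is generating, its product is $1$, and $n_j(z)=N_j$. The following lemma is part of the argument of Conway and Parker.

\begin{lemma}\label{L:factor}
\begin{enumerate}
\item If $w$ is generating, $n_j(w)>rN_j$, and $a\in c_j$, then $w\sim v\,a^{rN}$ with $v$ generating.
\item If $w$ has size at least $2K$, then $w\sim xz^K\sim z^Kx$ with $x$ generating.
\item For each word $v$ of length $r$, there is a word $v'$ with $vv'\sim z^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), some $b\in c_j$ occurs more than $rN$ times. Applying $e_S$ for $rN$ of these positions gives $v\,b^{rN}$ with $v$ generating, and by Equation~\eqref{E:push} we can change $b$ to any conjugate. For (2), we use (1) to split off $a^{KN}$ for each $a\in c$ in turn. Before each step with $a\in c_j$, at least $2KN_j-KN(|c_j|-1)>KN_j$ letters from $c_j$ remain. The blocks $a^N$ can then be moved past any word. For (3), each $a\in c$ has a word $y_a$ with $ay_a\sim z$, and $z$ can be moved past any word, so we use induction on $r$.
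\end{proof}

Let $U$ be the group with generators $[a]$ for $a\in c$ and relations $[a][b]=[b][a^b]$. We write $[w]$ for the product of the generators given by the letters of $w$. The $n_j$ define homomorphisms $U\ra\Z$. The braid orbits of words form a monoid with the same presentation. In this monoid $z$ is central, and by Lemma~\ref{L:factor}(3) inverting $z$ gives a group, which must be $U$. Hence every element of $U$ has the form $[w][z]^{-K}$, and
\begin{equation}\label{E:U}
[w]=[w']\quad\textrm{if and only if}\quad wz^K\sim w'z^K\textrm{ for some }K.
\end{equation}

\section{The invariant}\label{S:inv}

\subsection{Definition of the invariant}
Let $C_q$ be the free abelian group on the \emph{cells} $(u;a_1,\dots,a_q)$ with $u\in U$ and $a_i\in c$, modulo the cells with $a_i=a_{i+1}$ for some $i$. We set
\begin{align*}
\partial(u;a_1,\dots,a_q)=\sum_{i=1}^q(-1)^i\Big(&(u;a_1,\dots,a_{i-1},a_{i+1},\dots,a_q)\\
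&-(u[a_i];a_1^{a_i},\dots,a_{i-1}^{a_i},a_{i+1},\dots,a_q)\Big).
\end{align*}
This is the standard quandle chain complex of $c$ (see \cite{CJKLS,FRS,Nos}), with coefficients in the $U$-set $U$.

\begin{definition}
We define $\Pi(c)=H_2(C_\bullet)$.
\end{definition}

By the Hurewicz theorem, $\Pi(c)$ is the second homotopy group of the quandle space of $c$, though we will not use this.

For $u\in U$ and a word $w=(a_1,\dots,a_n)$, let $p(u,w)=\sum_i(u[a_1]\cdots[a_{i-1}];a_i)\in C_1$. Then
\begin{equation}\label{E:d2}
\partial(u;a,b)=p(u,(a,b))-p(u,\sigma_1^{-1}(a,b)).
\end{equation}
If $\sigma_iw=(a_1',\dots,a_n')$, we put
$$
\lambda(u;\sigma_i,w)=(u[a_1]\cdots[a_{i-1}];a_i',a_{i+1}')\in C_2,
$$
and we extend $\lambda$ to expressions in the $\sigma_i^{\pm1}$ by the rule
$$
\lambda(u;\beta'\beta,w)=\lambda(u;\beta',\beta w)+\lambda(u;\beta,w).
$$

\begin{lemma}\label{L:lambda}
The class of $\lambda(u;\beta,w)$ in $C_2/\partial C_3$ depends only on $u$ and on the morphism $w\ra\beta w$ of $\cQ$ given by $\beta$. We have $\partial\lambda(u;\beta,w)=p(u,\beta w)-p(u,w)$.
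\end{lemma}

\begin{proof}
The formula for the boundary follows from Equation~\eqref{E:d2}. The two sides of the relation $\sigma_i\sigma_l=\sigma_l\sigma_i$ for $|i-l|\geq2$ give the same chain, since braids preserve products in $U$. For $v=(a,b,d)$, we have
\begin{align}\label{E:d3}
\partial(u;a,b,d)&=(u[a];b,d)+(u;a,d)+(u[d];a^d,b^d)-(u;a,b)-(u[b];a^b,d)-(u;b,d)\\
&=\lambda(u;\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1},v)-\lambda(u;\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1},v).\notag
\end{align}
So the class depends only on the braid. If the half twist $\gamma^{-1}\sigma_1\gamma$ fixes $w$, then $\gamma w$ begins with $(a,a)$ for some $a$, and the chain of the half twist is $(u;a,a)=0$.
\end{proof}

\begin{definition}
For $\beta\in L_w$, we define $\iota_w(\beta)\in\Pi(c)$ to be the class of the cycle $\lambda(1;\beta,w)$.
\end{definition}

So $\iota_w$ is a homomorphism that factors through $A_w$, and
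\begin{equation}\label{E:iota}
\iota_{wv}(\beta\otimes1)=\iota_w(\beta)=\iota_{\gamma w}(\gamma\beta\gamma^{-1})
\end{equation}
for all words $v$ and braids $\gamma$.

\subsection{Computing $\Pi(c)$ locally}
A \emph{box} is a set $Y=\{u\in U \mid r_j\leq n_j(u)\leq s_j\textrm{ for all }j\}$, where the $r_j,s_j$ are integers with $s_j\geq r_j+3$. The $j$th \emph{interval} of a cell $(u;a_1,\dots,a_q)$ runs from $n_j(u)$ to $n_j(u[a_1]\cdots[a_q])$. The intervals of the faces of a cell are contained in those of the cell. So the cells whose $j$th interval lies in $[r_j,s_j]$ for all $j$ span a subcomplex $C_\bullet(Y)$.

\begin{lemma}\label{L:box}
For any box $Y$, the map $H_2(C_\bullet(Y))\ra\Pi(c)$ is an isomorphism.
\end{lemma}

\begin{proof}
We will show that if $\xi\in C_q$ with $q\in\{2,3\}$ and $\partial\xi\in C_{q-1}(Y)$, then $\xi$ differs from an element of $C_q(Y)$ by a boundary. The case $q=2$ gives surjectivity, and the case $q=3$ gives injectivity.

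Fix $j$ and $d\in c_j$, and define
$$
\Phi(u;a_1,\dots,a_q)=(u[d];a_1^d,\dots,a_q^d),\qquad h(u;a_1,\dots,a_q)=(-1)^q(u;a_1,\dots,a_q,d)
$$
in every degree. From the formula for $\partial$ we have $\partial h+h\partial=\Phi-1$, and $\Phi$ is an automorphism of the complex. The map $\Phi$ shifts the $j$th interval up by $1$, and $h$ raises its upper end by $1$. Neither changes the other intervals.

Suppose the smallest lower end of a $j$th interval in $\xi$ is $l<r_j$, and let $\xi_0$ be the part of $\xi$ supported on the cells with this lower end. The cells of $\partial\xi_0=\partial\xi-\partial(\xi-\xi_0)$ have lower end at least $l+1$. We replace $\xi$ by
$$
\xi+\partial h\xi_0=\xi-\xi_0+\Phi\xi_0-h\partial\xi_0 .
$$
The new cells have $j$th interval in $[l+1,l+4]$, and $l+4\leq s_j$. Similarly, suppose the largest upper end is $l>s_j$, and let $\xi_0$ be the corresponding part of $\xi$. Then the cells of $\partial\xi_0$ have upper end at most $l-1$, and we replace $\xi$ by
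$$
\xi-\partial h\Phi^{-1}\xi_0=\xi-\xi_0+\Phi^{-1}\xi_0+h\Phi^{-1}\partial\xi_0 .
$$
The new cells have $j$th interval in $[l-4,l-1]$, and $l-4\geq r_j$. After finitely many steps all the $j$th intervals lie in $[r_j,s_j]$. For $i\neq j$, the $i$th interval of each new cell is contained in that of an old cell. So we can treat $j=1,\dots,k$ in turn, and the lemma follows.
\end{proof}

\section{Removing strands}\label{S:remove}

In this section, we show that the maps $A_x\ra A_{xa}$ given by adding a strand are surjective when $x$ is large enough. Fix $j$, consider words of length $n=m+N$, and recall the subgroup $H\subset B_n$ from Section~\ref{S:basic}.

\begin{definition}
A \emph{splitting} of $w$ is a morphism $f:w\ra x\,b^N$ in $\cQ$ with $b\in c_j$. For two splittings, we write $f\approx f'$ if $f'=hf$ in $\cQ$ for some $h\in H$.
\end{definition}

This is an equivalence relation. Recall that $H$ contains the group $B_m$ of braids on the first $m$ strands. If $S$ is a set of $N$ positions of $w$ that all carry $b\in c_j$, then $e_S$ is a splitting. First we show that its class does not depend on $S$, and is compatible with the generators of the braid group.

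\begin{lemma}\label{L:anyS}
The class $E_b(w)$ of $e_S$ does not depend on $S$. If $b$ occurs at least $N+2$ times in $w$, then $E_b(\sigma_iw)\,\sigma_i=E_b(w)$ for all $i$.
\end{lemma}

\begin{proof}
Let $R=S\cup\{l\}$, where $l\notin S$ is another position that carries $b$. Consider the permutation braid that moves strand $l$ to position $m$ and the strands of $S$ to the last $N$ positions, and otherwise preserves order. It equals $ge_S$ for a permutation braid $g\in B_m$. It also equals $g'e_R$ for a permutation braid $g'$ on the last $N+1$ strands. (In both products, no two strands cross twice.) Those $N+1$ strands all carry $b$, so $g'$ is the identity in $\cQ$, and $e_S\approx e_R$. Thus we can exchange the elements of $S$ one at a time without changing the class.

For the second statement, choose $S$ to avoid $i$ and $i+1$. Then $e_S\sigma_i=\sigma_{i'}e_S$ for some $i'<m$, as both are permutation braids with the same permutation.
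\end{proof}

Next we show that the class does not depend on $b$.

\begin{lemma}\label{L:anyb}
If $w$ is generating and $b,b'\in c_j$ each occur at least $2N+2$ times in $w$, then $E_b(w)=E_{b'}(w)$.
\end{lemma}

\begin{proof}
Assume $b\neq b'$. Let $w=w_1w_2$, where $w_1$ is the shortest initial segment containing $N+1$ copies of one of the two letters, say $b'$. Then $w_2$ contains more than $N$ copies of $b$. Let $S'$ be $N$ positions of $b'$ in $w_1$, let $S$ be $N$ positions of $b$ in $w_2$, and let
$$
f=e_{S'\cup S}:w\ra v\,b'^N\,b^N .
$$
The letters of $v$ that come from $w_1$ have been conjugated by powers of $b'$, and one of them is $b'$. Those that come from $w_2$ have been conjugated by powers of $b$ (and by the $N$th power of $b'$, which is trivial), and one of them is $b$. So $v$ is generating.

Let $\rho$ interchange the last two blocks of $N$ strands. Both $f$ and $\rho f$ are permutation braids, and comparing permutations gives $f\in B_me_S$ and $\rho f\in B_me_{S'}$. So it suffices to show that $f\approx\rho f$.

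By Equation~\eqref{E:push}, there is a product $\ell'$ of the $(P_i')^{\pm1}$ that takes $v\,b^N$ to $v\,b'^N$. By Equation~\eqref{E:swap}, the braid $\ell=\rho(\ell'\otimes1)\rho^{-1}$ is in $H$. Now $\ell f$ is the composite
$$
w\xrightarrow{\ f\ }v\,b'^Nb^N\xrightarrow{\ \rho^{-1}\ }v\,b^Nb'^N\xrightarrow{\ \ell'\otimes1\ }v\,b'^Nb'^N\xrightarrow{\ \rho\ }v\,b'^Nb'^N,
$$
and the last arrow is the identity in $\cQ$. Since $\ell'\otimes1$ and $\rho^2$ are in $H$, we conclude that
$$
f\approx(\ell'\otimes1)\rho^{-1}f\approx\rho^{-1}f\approx\rho f. \qedhere
$$
\end{proof}

Suppose $w$ has size at least $5$. Then $n_j(w)>(2N+3)|c_j|$, so some $b\in c_j$ occurs at least $2N+4$ times in $w$, and thus at least $2N+2$ times in each $\sigma_iw$. By Lemma~\ref{L:anyb}, we can define $E(w)=E_b(w)$ for any $b\in c_j$ that occurs at least $2N+2$ times. By Lemma~\ref{L:anyS}, we then have
\begin{equation}\label{E:E}
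E(\beta w)\,\beta=E(w)\qquad\textrm{for all }\beta\in B_n.
\end{equation}

\begin{proposition}\label{P:remove}
Let $x$ and $x'$ have size at least $5$, and let $a\in c$.
\begin{enumerate}
\item If $x\,a^N\sim x'\,a^N$, then $x\sim x'$.
\item The map $A_x\ra A_{xa}$ given by $\beta\mapsto\beta\otimes1$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\in c_j$. Both statements depend only on the braid orbits of $x$ and $x'$. So by Lemma~\ref{L:factor}(1), we can assume $x=v\,a^{3N}$ and $x'=v'a^{3N}$ with $v,v'$ generating. If a word $w$ of size at least $5$ ends in $2N+2$ copies of $a$, then $E(w)$ is the class of the identity. By Equation~\eqref{E:E}, every morphism between two such words is represented by an element of $H$. We can write this element as $g\ell$ with $g\in B_m$ and $\ell\in F_m$.

For (1), the braid $\ell$ does not change the first $m$ letters, and so $gx=x'$.

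For (2), let $w=xa=v\,a^{3N+1}$, and let $g\ell$ represent an element of $A_w$. Since $\ell$ does not change the first $m$ letters and $g$ does not change the last $N$, both fix $w$. The braid $g$ does not involve the last strand, so it comes from $L_x$. It remains to treat $\ell$.

Let $r$ be the length of $v$, so that $m=r+2N+1$. The group $F_m$ acts on $c_j$ by Equation~\eqref{E:push}, and $\ell$ is in the stabilizer of $a$. The subgroup $F'=\langle P_1,\dots,P_r\rangle$ is already transitive, as $v$ is generating. By Schreier's lemma, the stabilizer of $a$ is generated by elements $tP_it'$ with $t,t'\in F'$, and so we can assume that $\ell=tP_it'$.

Suppose $i>r+1$. By Equation~\eqref{E:rel}, we have $P_i=\gamma P_{r+1}\gamma^{-1}$ for a braid $\gamma$ on the strands $r+1,\dots,m$, and $\gamma$ commutes with $F'$. These strands all carry $a$, so $\gamma$ fixes $w$ and is trivial in $A_w$. Thus $\ell=\gamma(tP_{r+1}t')\gamma^{-1}$ has the same class as $tP_{r+1}t'$.

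So we can assume that $i\leq r+1$, and hence $i\leq m-N$. Then by Equation~\eqref{E:swap}, we have $\ell=\rho(\ell'\otimes1)\rho^{-1}$ with $\ell'\in B_m$. The last $2N$ letters of $w$ are all $a$, so $\rho$ fixes $w$ and is trivial in $A_w$. Hence $\ell$ has the same class as $\ell'\otimes1$, which comes from $L_x$.
\end{proof}

We collect the consequences that we need. The third is proved by the Eckmann--Hilton argument, and the fourth is the Conway--Parker theorem with an explicit bound.

\begin{corollary}\label{C:remove}
\begin{enumerate}
\item If $x$ has size at least $5$, then $A_x\otimes1=A_{xv}$ for every word $v$.
\item We have $1\otimes A_{z^5}=A_{xz^5}$ for every word $x$.
\item If $w$ has size at least $10$, then $A_w$ is abelian.
\item If $u\in U$ and $n_j(u)\geq5N_j$ for all $j$, then the generating words $x$ with $[x]=u$ form a single, non-empty braid orbit.
\end{enumerate}
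\end{corollary}

\begin{proof}
Statement (1) follows by adding one letter at a time. It gives $A_{z^5}\otimes1=A_{z^5x}$, and conjugating by $\rho:z^5x\ra xz^5$ gives (2). For (3), by Lemma~\ref{L:factor}(2) we can assume $w=xz^5$ with $x$ of size at least $5$. The subgroups $A_x\otimes1$ and $1\otimes A_{z^5}$ commute with each other, and each is all of $A_w$.

For (4), we have $u[z]^K=[w]$ for some $K$ and some generating word $w$. Applying Lemma~\ref{L:factor}(2) to remove $z$ a total of $K$ times gives a generating word with product $u$. If $x$ and $x'$ are two such words, then $xz^K\sim x'z^K$ for some $K$ by Equation~\eqref{E:U}. We cancel the blocks of $z^K$ one at a time by Proposition~\ref{P:remove}(1).
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

In this section, we construct an inverse to $\iota_w:A_w\ra\Pi(c)$. Let $w$ have size at least $15$. By Corollary~\ref{C:remove}(3) the group $A_w$ is abelian, and we write it additively. Let $Y$ be the box given by $5N_j\leq n_j(u)\leq10N_j$ for all $j$.

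\subsection{Transport to $A_w$}
Let $x$ be a generating word with $[x]\in Y$. By Corollary~\ref{C:remove}(4), there is a generating word $y$ with $[x][y]=[w]$, and there is a morphism $f:xy\ra w$. We define
$$
\varphi_x:A_x\ra A_w,\qquad\varphi_x(\beta)=f(\beta\otimes1)f^{-1}.
$$
This does not depend on $f$, since $A_w$ is abelian. It does not depend on $y$, since any two choices of $y$ differ by a braid $\gamma$, and $1\otimes\gamma$ commutes with $\beta\otimes1$. It follows that
\begin{equation}\label{E:phi}
\varphi_{\gamma x}(\gamma\beta\gamma^{-1})=\varphi_x(\beta)=\varphi_{xv}(\beta\otimes1)
\end{equation}
for all braids $\gamma$ and all words $v$ with $[xv]\in Y$. The map $\varphi_x$ is surjective by Corollary~\ref{C:remove}(1), and $\iota_w\varphi_x=\iota_x$ by Equation~\eqref{E:iota}. We will omit the subscript on $\varphi$.

\subsection{Construction of the inverse}
For each $u\in Y$, choose a generating word $x_u$ with $[x_u]=u$. Whenever $u$ and $u[a]$ are in $Y$, choose a morphism $e_{u,a}:x_ua\ra x_{u[a]}$, which exists by Corollary~\ref{C:remove}(4). For a word $v$ with $u,u[v]\in Y$, we define $e_{u,v}:x_uv\ra x_{u[v]}$ by induction, starting from the identity for the empty word and putting $e_{u,va}=e_{u[v],a}(e_{u,v}\otimes1)$. For a braid $\beta$ on the strands of $v$, let
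$$
\kappa(u;\beta,v)=\varphi\left(e_{u,\beta v}\,(1\otimes\beta)\,e_{u,v}^{-1}\right)\in A_w .
$$
Then $\kappa(u;\beta'\beta,v)=\kappa(u;\beta',\beta v)+\kappa(u;\beta,v)$. We define a homomorphism $\kappa:C_2(Y)\ra A_w$ by
$$
\kappa(u;a,b)=\kappa\left(u;\sigma_1,\sigma_1^{-1}(a,b)\right).
$$
This is well-defined, since the right-hand side is $0$ when $a=b$.

\begin{lemma}\label{L:kappa}
If $u,u[v]\in Y$, then for any expression $\beta$ in the $\sigma_i^{\pm1}$ we have $\kappa(\lambda(u;\beta,v))=\kappa(u;\beta,v)$. The map $\kappa$ vanishes on $\partial C_3(Y)$.
\end{lemma}

\begin{proof}
Both sides satisfy the same rule for products, so we can assume $\beta=\sigma_i$. Write $v=v_1v_2v_3$, where $v_2$ consists of the letters in positions $i$ and $i+1$. With $u_1=u[v_1]$ and $u_2=u_1[v_2]$, we have
$$
e_{u,v}=e_{u_2,v_3}\,(e_{u_1,v_2}\otimes1)\,(e_{u,v_1}\otimes1\otimes1),
$$
and the same formula holds for $e_{u,\beta v}$ with $v_2$ replaced by $\sigma_1v_2$. The factor $e_{u,v_1}\otimes1\otimes1$ commutes with $1\otimes\beta$, as they involve different strands. So the automorphism that defines $\kappa(u;\beta,v)$ is obtained from the one that defines $\kappa(u_1;\sigma_1,v_2)$ by adding the strands of $v_3$ and conjugating by $e_{u_2,v_3}$. By Equation~\eqref{E:phi}, we have $\kappa(u;\beta,v)=\kappa(u_1;\sigma_1,v_2)$, which is the first statement. The second follows from the first and Equation~\eqref{E:d3}, since $\kappa(u;\beta,v)$ depends only on the braid $\beta$.
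\end{proof}

By Lemma~\ref{L:box}, we obtain a homomorphism $\kappa:\Pi(c)\ra A_w$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
First we show that $\iota_w\kappa$ is the identity. For a morphism $f$ of $\cQ$ with source $x$, we write $\lambda(f)\in C_2/\partial C_3$ for the class of $\lambda(1;f,x)$. This is additive under composition, and $\lambda(f\otimes1)=\lambda(f)$. Let $\eta:C_1(Y)\ra C_2/\partial C_3$ be the homomorphism with $\eta(u;a)=\lambda(e_{u,a})$. Then $\lambda(e_{u,v})=\eta(p(u,v))$. For a cell $(u;a,b)$ of $C_2(Y)$ and $v=\sigma_1^{-1}(a,b)$, Equation~\eqref{E:d2} gives
$$
\iota_w\kappa(u;a,b)=\lambda(e_{u,\sigma_1v})+(u;a,b)-\lambda(e_{u,v})=(u;a,b)+\eta(\partial(u;a,b))
$$
in $C_2/\partial C_3$. So $\iota_w\kappa(\xi)=\xi$ for every cycle $\xi\in C_2(Y)$.

Next we show that $\kappa$ is surjective. Let $v=z^5$ and $u=[z]^5$, so that $u$ and $u[v]$ are in $Y$. For $\beta\in L_v$, the chain $\lambda(u;\beta,v)$ is a cycle in $C_2(Y)$. By Lemma~\ref{L:kappa} and Equation~\eqref{E:phi},
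$$
\kappa(\lambda(u;\beta,v))=\varphi_{x_uv}(1\otimes\beta).
$$
By Corollary~\ref{C:remove}(2), every element of $A_{x_uv}$ has the form $1\otimes\beta$, and $\varphi_{x_uv}$ is surjective. So $\kappa$ is surjective. Thus $\kappa$ is an isomorphism with inverse $\iota_w$.
\end{proof}

\section{Powers of half twists and Hurwitz spaces}\label{S:Hur}

In this section, we prove Theorem~\ref{T:twists}, apart from its last sentence, and Theorem~\ref{T:Hur}. We will use the following case of \cite[Theorem 1.4.2]{LL}. Let $B_{n_1,\dots,n_k}$ be the fundamental group of the space of configurations in $\C$ with $n_j$ points of color $j$. Coloring the strands of $w$ by their conjugacy classes gives an inclusion $L_w\subset B_{n_1(w),\dots,n_k(w)}$.

\begin{theorem}[Landesman and Levy]\label{T:LL}
If $w$ is generating and all the $n_j(w)$ are sufficiently large in terms of $G$ and $c$, then this inclusion induces an isomorphism on $H_1(-,\Z[|G|^{-1}])$.
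\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:twists}]
If $\gamma^{-1}\sigma_1^r\gamma$ fixes $w$, and $\gamma w$ begins with $(a,b)$, then by Equation~\eqref{E:iota} its invariant is a multiple of $\theta(a,b)$. Conversely, by Lemma~\ref{L:factor}(2) and (3), every pair $(a,b)$ begins some word in the orbit of $w$. So $\iota_w(T_w^+)=\Theta(c)$. Since $T_w\subset T_w^+$, Theorem~\ref{T:main} gives $L_w/T_w^+\simeq\Pi(c)/\Theta(c)$.

This abelian group is finitely generated, since $L_w$ has finite index in $B_n$. It does not depend on $w$, so to bound it we can take $w$ large enough for Theorem~\ref{T:LL}. The group $H_1(B_{n_1,\dots,n_k},\Z)$ is generated by a half twist of two points of color $j$, for each $j$, and a full twist of two points of colors $i$ and $j$, for each $i\neq j$. The pairs $(a,a)$ show that the former are in the image of $T_w^+$. The braid $\sigma_1^2$ acts on $(a,b)$ as conjugation by $ab$, and so $\sigma_1^{2|G|}$ fixes $(a,b)$. Thus $|G|$ times each of the latter is in the image of $T_w^+$. By Theorem~\ref{T:LL}, we have $(L_w/T_w^+)\otimes\Z[|G|^{-1}]=0$, which gives the claims about the order. The last sentence of the theorem is proved in Section~\ref{S:Ex}.
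\end{proof}

We call a braid \emph{meromorphic} if it is conjugate in $B_n$ to the monodromy of a holomorphic map from a small punctured disk to $\Conf_n\subset\C^n$ that is meromorphic at the puncture. Let $J_w$ be the subgroup of $L_w$ generated by the meromorphic braids that it contains.

\begin{lemma}\label{L:mero}
Any smooth projective variety birational to $\Hur_w$ has fundamental group $L_w/J_w$. We have $T_w^+\subset J_w$, and $J_w\otimes1\subset J_{wa}$ for all $a\in c$.
\end{lemma}

\begin{proof}
The fundamental group is a birational invariant of smooth projective varieties, so we can use a smooth compactification $X$ of $\Hur_w$ whose boundary is a divisor. The kernel of the surjection $L_w\ra\pi_1(X)$ is normally generated by small loops around the components of the boundary, and these are meromorphic. Conversely, if a meromorphic braid lies in $L_w$, then the corresponding map from the punctured disk lifts to $\Hur_w$. The lift is meromorphic because $\Hur_w$ is finite over $\Conf_n$. So it extends to a map from the disk to $X$, and the braid is trivial in $\pi_1(X)$.

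The family of polynomials $(X^2-t^r)g(X)$, for a fixed square-free $g$ with $g(0)\neq0$, shows that $\sigma_1^r$ is meromorphic for $r>0$. So $T_w^+\subset J_w$.

Finally, let $\beta\in L_w$ be meromorphic, given by a family of sets $D_t$. Let $\Delta^2\in B_n$ be the full twist, which acts on a word as conjugation by the product of its letters. If $M$ is a sufficiently large multiple of $|G|$, then $\Delta^{2M}$ fixes $w$, and the points of $t^MD_t$ tend to $0$ with $t$. The family $t^MD_t\cup\{1\}$ shows that $\beta\Delta^{2M}\otimes1\in J_{wa}$. The same construction applied to a constant family gives $\Delta^{2M}\otimes1\in J_{wa}$. Hence $\beta\otimes1\in J_{wa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hur}]
By Lemma~\ref{L:mero} and Theorem~\ref{T:main}, the fundamental group is $\Pi(c)/\iota_w(J_w)$, and $\iota_w(J_w)$ contains $\Theta(c)$. This proves the first two statements. The subgroup $\iota_w(J_w)$ depends only on the braid orbit of $w$, and can only grow when we add letters on the right. Since $\Pi(c)/\Theta(c)$ is finite, the subgroups $\iota_{z^r}(J_{z^r})$ are all equal for $r$ at least some $K$. If $w$ has size at least $2K$, then Lemma~\ref{L:factor} gives $w\sim z^Kx$ and $wv'\sim z^r$ for some $x$, $v'$, and $r\geq K$. So $\iota_w(J_w)=\iota_{z^K}(J_{z^K})$.
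\end{proof}

\section{Example: $G=\F_p^2\rtimes\{\pm1\}$}\label{S:Ex}

In this section, we show that $\Pi(c)\neq\Theta(c)$ when $p$ is odd, $G=\F_p^2\rtimes\{\pm1\}$, and $c$ is the class of involutions. This will finish the proof of Theorem~\ref{T:twists}. We identify $c$ with $\F_p^2$ by sending a point reflection to its center. Then $N=2$, and
$$
a^b=2b-a,\qquad\sigma_1(a,b)=(2a-b,a).
$$
Define $\psi:C_2\ra\F_p$ by $\psi(u;a,b)=\det(a,b)$. (This is a known quandle $2$-cocycle; compare \cite{Moc}.) By Equation~\eqref{E:d3},
$$
\psi(\partial(u;a,b,d))=\det(a,d)+\det(2d-a,2d-b)-\det(a,b)-\det(2b-a,d)=0,
$$
so $\psi$ gives a homomorphism $\Pi(c)\ra\F_p$. A positive crossing applied to $(a,b)$ contributes $\det(2a-b,a)=\det(a,b)$.

First we check that $\psi$ vanishes on $\Theta(c)$. With $\delta=a-b$, we have $\sigma_1^r(a,b)=(a+r\delta,b+r\delta)$, and all these pairs have the same determinant. If $a\neq b$, then the period is $p$, and $\psi(\theta(a,b))=p\det(a,b)=0$. Also $\theta(a,a)=0$.

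Next we evaluate $\psi$ on the braid $P_i$ applied to $(a_1,\dots,a_m,b,b)$. A block $(d,d)$ that moves across a letter $y$ without being changed contributes $\pm(\det(d,y)+\det(d,2d-y))=0$. The only other crossings in $P_i$ are the two in which $a_i$ changes the block $(b,b)$ to $(b',b')$, where $b'=2a_i-b$. These contribute $2\det(a_i,b)=\det(b',b)$.

Now let $\epsilon_1,\epsilon_2$ be the standard basis of $\F_p^2$, and take
$$
w=\left(\tfrac12\epsilon_1,\ \tfrac12(\epsilon_1+\epsilon_2),\ \tfrac12\epsilon_2,\ 0,\ 0\right),\qquad\beta=P_3P_2P_1 .
$$
The letter in the last block changes from $0$ to $\epsilon_1$, then to $\epsilon_2$, and then back to $0$. So $\beta\in L_w$, and
$$
\psi(\iota_w(\beta))=\det(\epsilon_1,0)+\det(\epsilon_2,\epsilon_1)+\det(0,\epsilon_2)=-1 .
$$
Thus $\iota_w(\beta)\notin\Theta(c)$, as claimed. Since $\iota_w(T_w^+)\subset\Theta(c)$ for every word, we also see that $\beta\notin T_w^+$. Taking $p=3$ and the action of $G$ on $\F_3^2$, we obtain a cover of the disk of degree $9$, with five branch points, whose liftable braids are not generated by liftable powers of half twists.

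\end{document}
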